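\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\f}{\frac}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Clock Behavior Under the BLS Condition]
{Clock Behavior Under the BLS Condition: \\ A Tale of One Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon proved that if the Verblunsky coefficients obey
$\alpha_n=Cb^n+O((b\Delta)^n)$, then all but boundedly many zeros of the
orthogonal polynomials are asymptotically equally spaced near $\abs{z}=b$,
with one double gap. We give a short proof, with the same error bounds. An
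exact identity puts these zeros on a single closed curve, at equal
increments of a monotone phase. One estimate on a logarithmic derivative
then handles regular and singular points together.
\end{abstract}

\maketitle

\section{Prologue: A Theorem of Simon}\label{s1}

Let $\Phi_n$ be the monic orthogonal polynomials of a probability measure
of infinite support on the unit circle $\partial\bbD$, and let
$\Phi_n^*(z)=z^n\,\ol{\Phi_n(1/\bar z)}$. The Verblunsky coefficients
$\alpha_n\in\bbD$ are those of the Szeg\H{o} recursion
\begin{equation}\label{rec}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*, \qquad
\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n .
\end{equation}
Our standing hypothesis is the Barrios-L\'opez-Saff (BLS) condition
\begin{equation}\label{BLS}
\alpha_n=Cb^n+O((b\Delta)^n), \qquad C\neq0,\quad b,\Delta\in(0,1).
\end{equation}

Besides \eqref{rec}, we use two textbook facts. First, the zeros of
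$\Phi_n$ lie in $\bbD$ \cite[Theorem~1.7.1]{OPUC1}. Thus $\Phi_n/\Phi_n^*$
is a Blaschke product, and
\begin{equation}\label{Bl}
\abs{\Phi_n}\le\abs{\Phi_n^*} \quad\text{on } \ol\bbD .
\end{equation}
Second, if $\sum\abs{\alpha_n}^2<\infty$, then $\Phi_n^*\to D(0)/D$ on
$\bbD$, where $D$ is the Szeg\H{o} function and $D(0)>0$
\cite[Theorem~2.4.1]{OPUC1}. Equivalently,
\begin{equation}\label{E}
z^{-n}\Phi_n(z)=\ol{\Phi_n^*(1/\bar z)}\to
E(z)\equiv D(0)\big/\,\ol{D(1/\bar z)}, \qquad \abs z>1 .
\end{equation}

Mhaskar-Saff \cite{MhS} showed that the limiting distribution of the zeros
is uniform on the critical circle $\abs z=b$. Nevai-Totik \cite{NT} showed
that $E$ continues analytically to $\abs z>b$ and that its zeros there, the
\emph{Nevai-Totik points}, attract zeros of $\Phi_n$. Barrios-L\'opez-Saff
\cite{BLS} continued $E$ across the critical circle, where its only
singularity is a simple pole at $b$. We assume none of these results; the
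continuation comes out of Proposition~\ref{P3.1}.

Let $Z$ be the set of zeros of $E$ on the critical circle, the
\emph{singular points}. Let $d(z)$ be the distance from $z$ to $Z$, with
$d\equiv1$ if $Z$ is empty. The letters $c$ and $K$ denote positive
constants that may change from line to line. They, and the constants in
$O(\cdot)$, are independent of $n$, $j$, and $z$.

\begin{theorem}[Simon \cite{S1}]\label{T1.1}
Let \eqref{BLS} hold. Then $Z$ is finite, and the Nevai-Totik points have
finite total multiplicity $J$. For $n$ large, $J$ zeros of $\Phi_n$ lie
near these points and converge to them, each point attracting as many as
its multiplicity. The remaining zeros are simple and can be labelled
$z_j=\abs{z_j}e^{i\theta_j}$, $j=1,\dots,n-J$, with
\[
0\equiv\theta_0<\theta_1<\dots<\theta_{n-J}<\theta_{n-J+1}\equiv2\pi .
\]
Put $z_0=z_{n-J+1}=b$. Then, uniformly in $j=0,\dots,n-J$,
\begin{gather}
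1-\f Kn\le\f{\abs{z_j}}b\le1+K\,\f{\log n}n, \label{rad}\\
\theta_{j+1}-\theta_j=\f{2\pi}n+O\Bigl(\f1{n\log n}\Bigr), \qquad
\f{\abs{z_{j+1}}}{\abs{z_j}}=1+O\Bigl(\f1{n\log n}\Bigr). \label{clock}
\end{gather}
Moreover:
\begin{enumerate}
\item[(a)] $d(z_j)\ge c(\log n)/n$, and both errors in \eqref{clock} are
$O(1/(n^2d(z_j)))$.
\item[(b)] If $Z$ is empty, then $\abs{z_j}=b+O(1/n)$ and both errors in
\eqref{clock} are $O(n^{-2})$.
\item[(c)] For each fixed $\ell\ge1$,
\[
z_\ell=be^{2\pi i\ell/n}+O(n^{-2}), \qquad
z_{n-J+1-\ell}=be^{-2\pi i\ell/n}+O(n^{-2}).
\]
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. This is the main result, Theorem~4.3, of \cite{S1},
together with the sharper rates in Theorems~11.2, 12.1, 12.2, and 12.7
there. We follow the numbering of the arXiv version.

\smallskip
2. The point $b$ takes up a position in the clock but is not a zero of
$\Phi_n$, which accounts for the double gap. In \cite{S1}, $b$ is also
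called singular. Here it will need no separate analysis.

\section{Overview of the Proofs, Old and New}\label{s2}

The proof in \cite{S1} has two halves. The first (Sections~8 and 9) finds
asymptotics of $\Phi_n$ inside and outside the critical circle and joins
them using special solutions of a second-order difference equation. The
second (Sections~11 and 12) locates the zeros. It applies Rouch\'e's
theorem in sectors near regular points and near $b$, proves three
propositions about the model $z^n-K(1-z)^k$, transfers them to the points
of $Z$, and patches the local results by compactness. In \cite{S2}, Simon
shortened the first half by treating \eqref{rec} as an inhomogeneous
first-order equation, and referred to \cite{S1} for the second half.
Mart\'inez-Finkelshtein, McLaughlin, and Saff \cite{MMS} obtained
asymptotics and spacing results for a wider class of analytic weights by
Riemann-Hilbert analysis.

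Our plan is to imitate the easy case of paraorthogonal polynomials
\cite[Section~5]{S1}. Their zeros are known to lie on a curve, the unit
circle, and are read off from a monotone phase. In Section~\ref{s3}, we
write $(z-b)\Phi_n=0$ exactly as
\[
B_n(z)\equiv(z/b)^nh_n(z)=1,
\]
where $h_n$ converges exponentially fast. In Section~\ref{s4}, we show
that near the critical circle,
\begin{equation}\label{key}
\abs{B_n(z)}=1 \quad\Longrightarrow\quad
\f{zB_n'(z)}{B_n(z)}=n+O\Bigl(\f n{\log n}\Bigr).
\end{equation}
Read in the radial direction, \eqref{key} says that the set $\abs{B_n}=1$
meets each ray once, so it is a closed curve. Read along that curve, it
says that $\arg B_n$ turns about $n$ times as fast as $\arg z$. This gives
the existence, simplicity, ordering, and spacing of the zeros together. The
sectors, the model, the transfer, and the patching all disappear.

Several ingredients are borrowed. The telescoping in
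Proposition~\ref{P3.1} descends from \cite{NT} and is a variant of
\cite[Section~3]{S2}; compare also \cite[Section~7.2]{OPUC1}. The device of
adding a zero at $b$ is from \cite[Theorem~12.1]{S1}, and the limit of
$1/h_n$ is the function $g$ of \cite[Section~11]{S1}. The bounds
\eqref{loc} below are the analog of those proven for the model in
\cite[Proposition~12.3]{S1}. Level curves of a leading approximation are a
familiar way to locate zeros, going back at least to Szeg\H{o} \cite{Sz},
and are common in Riemann-Hilbert work such as \cite{MMS}. The saving here
comes from using the exact level curve and from needing an estimate only at
points of that curve.

\section{An Identity and the Zeros Away From the Critical Region}\label{s3}

Near the critical circle, $\Phi_n$ should be a combination of $z^n$ and
$b^n$. Each can be removed by taking a difference, so define
\begin{equation}\label{FG}
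F_n=\f{\Phi_{n+1}-b\Phi_n}{z^n}, \qquad
G_n=\f{\Phi_{n+1}-z\Phi_n}{b^n}=-\f{\bar\alpha_n}{b^n}\,\Phi_n^* .
\end{equation}
Then
\begin{align}
(z-b)\Phi_n&=z^nF_n-b^nG_n, \label{id1}\\
z^{n+1}(F_{n+1}-F_n)&=b^{n+1}(G_{n+1}-G_n), \label{id2}
\end{align}
the latter because both sides equal
$\Phi_{n+2}-(z+b)\Phi_{n+1}+bz\Phi_n$. Let
$\lambda=\max(b,\Delta)^{1/2}<1$.

\begin{proposition}\label{P3.1}
\mbox{}
\begin{enumerate}
\item[(i)] On $\ol\bbD$, $G_n=G+O(\lambda^{2n})$, where $G$ is analytic in
$\bbD$ and $c\le\abs G\le K$.
\item[(ii)] On $\abs z\ge b\lambda$, $F_n=F+O(\lambda^n)$, where $F$ is
analytic in $\abs z>b\lambda$ and equals $(z-b)E$ for $\abs z>1$.
\item[(iii)] $F(b)\neq0$, and $F$ has no zeros in $\abs z\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{rec} and \eqref{Bl},
$\abs{\Phi_{n+1}^*-\Phi_n^*}\le\abs{\alpha_n}\,\abs{\Phi_n^*}$ on
$\ol\bbD$, so there
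\begin{equation}\label{prod}
0<\prod_{j=0}^\infty(1-\abs{\alpha_j})\le\abs{\Phi_n^*}
\le\prod_{j=0}^\infty(1+\abs{\alpha_j})<\infty .
\end{equation}
Thus $\Phi_{n+1}^*-\Phi_n^*=O(b^n)$, and $\Phi_n^*$ converges with error
$O(b^n)$. Now multiply by $-\bar\alpha_nb^{-n}=-\bar C+O(\Delta^n)$.

\smallskip
(ii) By \eqref{id2} and (i), $F_{n+1}-F_n=O(\lambda^n)$ on
$\abs z=b\lambda$. Since $G_{n+1}-G_n$ is a polynomial of degree at most
$n+1$, $F_{n+1}-F_n$ is a polynomial in $1/z$. So the maximum principle
extends the bound to $\abs z\ge b\lambda$, and we can sum over $n$. For
$\abs z>1$, \eqref{E} and \eqref{FG} identify the limit.

\smallskip
(iii) Since $F_n(b)=G_n(b)$, we have $F(b)=G(b)\neq0$. By \eqref{E} and
\eqref{prod}, $\abs E\ge c$ on $\abs z>1$. So $\abs F\ge c(1-b)$ there and,
by continuity, on $\abs z=1$.
\end{proof}

Thus $F/(z-b)$ is the continuation of $E$. The zeros of $F$ in
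$\abs z\ge b$ are the Nevai-Totik points and the points of $Z$. They lie in
the compact set $b\le\abs z\le1$, so there are finitely many, and
$b\notin Z$.

Fix $\eta>0$ so small that $\lambda e^\eta<1$ and the only zeros of $F$ in
\[
\bbA=\{z\mid be^{-\eta}\le\abs z\le be^\eta\}
\]
are the points of $Z$. Since $b\le\lambda^2$, $\bbA$ is a compact subset of
$b\lambda<\abs z<1$. From now on $n$ is large, so that $\abs{G_n}\ge c$ on
$\ol\bbD$. Put $h_n=F_n/G_n$ and $h=F/G$. By Proposition~\ref{P3.1} and
Cauchy's estimate,
\begin{equation}\label{hn}
h_n=h+O(\lambda^n), \qquad h_n'=h'+O(\lambda^n) \qquad\text{on }\bbA .
\end{equation}
By \eqref{id1},
\begin{equation}\label{B}
B_n\equiv\Bigl(\f zb\Bigr)^nh_n=1+\f{(z-b)\Phi_n}{b^nG_n}.
\end{equation}
So $B_n$ is analytic in $\bbD$, and the zeros of $B_n-1$ there are exactly
the $n+1$ zeros of $(z-b)\Phi_n$, with the same multiplicities.

\begin{proposition}\label{P3.2}
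For $n$ large, $\abs{B_n}<1$ on the inner boundary circle of $\bbA$ and
$\abs{B_n}>1$ on the outer one. Exactly $J$ zeros of $(z-b)\Phi_n$ lie
outside $\bbA$, and they converge, with multiplicity, to the Nevai-Totik
points.
\end{proposition}

\begin{proof}
On the two circles, $c\le\abs{h_n}\le K$, while $\abs{z/b}^n=e^{\mp n\eta}$.
This proves the first claim. By the maximum principle, it follows that
$B_n\neq1$ on $\abs z\le be^{-\eta}$. On $be^\eta\le\abs z\le1$,
\[
z^{-n}(z-b)\Phi_n=F_n-(b/z)^nG_n\to F
\]
uniformly. Since $F$ has $J$ zeros in this annulus and none on its
boundary, Hurwitz's theorem gives the rest.
\end{proof}

\section{Zeros in the Critical Region}\label{s4}

Write points of $\bbA$ as $z=be^{x+i\theta}$ with $\abs x\le\eta$, and let
\[
\Gamma_n=\{z\in\bbA\mid\abs{B_n(z)}=1\}, \qquad
L_n=\f{zB_n'}{B_n}=n+\f{zh_n'}{h_n}.
\]
The only danger to \eqref{key} is that $h'/h$ has poles at the points of
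$Z$. But $\Gamma_n$ keeps away from them:

\begin{lemma}\label{L4.1}
For $n$ large and $z\in\Gamma_n$,
\begin{gather}
-\f Kn\le x\le K\,\f{\log n}n, \qquad d(z)\ge c\,\f{\log n}n, \label{loc}\\
L_n(z)=n+O\Bigl(\f1{d(z)}\Bigr)=n+O\Bigl(\f n{\log n}\Bigr). \label{L}
\end{gather}
If $Z$ is empty, then $x=O(1/n)$.
\end{lemma}

\begin{proof}
On $\Gamma_n$, we have $\abs{h_n}=e^{-nx}\ge e^{-n\eta}$. Since
$\lambda^n=o(e^{-n\eta})$, \eqref{hn} gives, uniformly on $\Gamma_n$,
\begin{equation}\label{swap}
\abs h=(1+o(1))\,e^{-nx}, \qquad
\f{h_n'}{h_n}=(1+o(1))\,\f{h'}h+o(1).
\end{equation}
If $Z$ is empty, $\log\abs h$ and $h'/h$ are bounded on $\bbA$, and all the
claims follow.

Otherwise, $h=v\prod_{k=1}^m(z-a_k)$, where the $a_k$ list $Z$ with
multiplicity and $v$ is analytic and zero-free on $\bbA$. Since
$\abs{a_k}=b$ and $d\le2$, we have on $\bbA$ that
\[
\abs{h'/h}\le K/d, \qquad cd^m\le\abs h\le Kd, \qquad \abs x\le Kd .
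\]
With \eqref{swap}, this gives the first equality in \eqref{L}, and also
\[
c\abs x^m\le e^{-nx}\le Kd \qquad\text{on }\Gamma_n .
\]
The right inequality and $d\le2$ give $x\ge-K/n$. If $x\ge1/n$, the left
one gives $nx\le m\log n+K$. Finally, either $d\ge n^{-1/2}$, or the right
inequality gives $nx\ge\f12\log n-K$. Since $d\ge c\abs x$, in both cases
$d\ge c(\log n)/n$. This proves \eqref{loc}, and with it the second
equality in \eqref{L}.
\end{proof}

\begin{lemma}\label{L4.2}
For $n$ large, $\Gamma_n$ is a smooth closed curve
$z=be^{x(\theta)+i\theta}$, $0\le\theta\le2\pi$, which starts and ends at
$b$. Along it, $B_n=e^{it(\theta)}$ with $t$ smooth, $t(0)=0$, and $t'>0$.
With $t$ as the parameter,
\begin{equation}\label{ode}
\f{d}{dt}\,(x+i\theta)=\f i{L_n}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$ and let $u=\abs{B_n(be^{x+i\theta})}^2-1$. By
Proposition~\ref{P3.2}, $u<0$ at $x=-\eta$ and $u>0$ at $x=\eta$. Wherever
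$u=0$, \eqref{L} gives
\[
\partial u/\partial x=2\Real L_n>0 .
\]
So the zeros of $u$ in $[-\eta,\eta]$ are isolated, and $u$ passes from
negative to positive at each of them. Hence there is exactly one,
$x(\theta)$. It is $2\pi$-periodic in $\theta$, and smooth by the implicit
function theorem.

By \eqref{B}, $B_n(b)=1$. So $x(0)=0$, and $B_n$ has a smooth phase $t$
along the curve with $t(0)=0$. Logarithmic differentiation of
$B_n(be^{x(\theta)+i\theta})=e^{it(\theta)}$ gives $x'+i=it'/L_n$. The
imaginary part of this reads $1=t'\Real(1/L_n)$. Thus $t'>0$, and
\eqref{ode} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Proposition~\ref{P3.2} accounts for $J$ zeros and leaves $n+1-J$ zeros of
$(z-b)\Phi_n$ in $\bbA$. By \eqref{B}, these are the points of $\Gamma_n$
where $t\in2\pi\bbZ$. They are simple, because $zB_n'=L_n\neq0$ there. So
$t$ increases from $0$ to $2\pi(n+1-J)$. Let $z_j$ be the point where
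$t=2\pi j$. Then $z_0=z_{n-J+1}=b$, and $z_1,\dots,z_{n-J}$ are the zeros
of $\Phi_n$ in $\bbA$, in order of strictly increasing argument.
Lemma~\ref{L4.1} gives \eqref{rad} and the first assertions of (a) and (b).

By \eqref{L}, $\abs{L_n}\ge n/2$ on $\Gamma_n$. So, by \eqref{ode}, the arc
from $z_j$ to $z_{j+1}$ has length $O(1/n)$, which is $o(d(z_j))$ by
\eqref{loc}. Thus $d\ge d(z_j)/2$ on this arc. Integrating \eqref{ode} and
using \eqref{L}, we get
\begin{equation}\label{step}
\begin{split}
\log\f{\abs{z_{j+1}}}{\abs{z_j}}+i(\theta_{j+1}-\theta_j)
&=\int_{2\pi j}^{2\pi(j+1)}\f{i\,dt}{L_n}\\
&=\f{2\pi i}n+O\Bigl(\f1{n^2d(z_j)}\Bigr).
\end{split}
\end{equation}
The real and imaginary parts give the rest of (a), and hence \eqref{clock}
and the rest of (b).

Finally, fix $\ell$. The points within $\ell$ steps of $b$, on either side,
are $b+O(1/n)$. Since $d(b)>0$, the error in \eqref{step} is $O(n^{-2})$
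for these steps. Adding $\ell$ of them gives (c).
\end{proof}

\section{Comments}\label{s5}

The proof did not need an asymptotic formula for $\Phi_n$ near the critical
circle. The two-term formula of \cite[Theorem~9.1]{S1} is what results from
replacing $F_n$ and $G_n$ in \eqref{id1} by their limits, $(z-b)E$ and
$-\bar CD(0)/D$.

The method also shows that the logarithms in \eqref{rad} and in the angular
part of \eqref{clock} are needed whenever $Z$ is nonempty. Both orders of
magnitude are anticipated, for the model, in the remarks after
Propositions~12.3 and 12.5 of \cite{S1}.

\begin{proposition}\label{P5.1}
Let $a\in Z$ be a zero of $E$ of order $k$, and choose $j=j(n)$ with
$\theta_j\le\arg a<\theta_{j+1}$. Then
\[
\f{\abs{z_j}}b=1+(k+o(1))\,\f{\log n}n, \qquad
\theta_{j+1}-\theta_j=\f{2\pi}n\Bigl(1-\f{1+o(1)}{\log n}\Bigr).
\]
\end{proposition}

\begin{proof}
The arc of $\Gamma_n$ from $z_j$ to $z_{j+1}$ contains a point $ae^\xi$
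with $\xi$ real. Since $d(ae^\xi)\le b\abs{e^\xi-1}$, \eqref{loc} shows
that $\xi$ is positive and comparable to $(\log n)/n$. By \eqref{swap},
$e^{-n\xi}$ is comparable to $\xi^k$, so $n\xi=(k+o(1))\log n$. The arc has
length $O(1/n)=o(\xi)$, which gives the first claim. It also gives
$z-a=(1+o(1))a\xi$ on the arc, so there
\[
\f{zh'}h=\f{kz}{z-a}+O(1)=(1+o(1))\,\f n{\log n}.
\]
By \eqref{swap}, $L_n=n+(1+o(1))\,n/\log n$ on the arc. Insert this in the
integral in \eqref{step} and take imaginary parts.
\end{proof}

In particular, the leading correction to the spacing at a singular point
does not depend on its order.

\begin{thebibliography}{9}

\bibitem{BLS} D.~Barrios Rolan\'ia, G.~L\'opez Lagomasino, and E.~B.~Saff,
\emph{Asymptotics of orthogonal polynomials inside the unit circle and
Szeg\H{o}-Pad\'e approximants}, J. Comput. Appl. Math. \textbf{133} (2001),
171--181.

\bibitem{MMS} A.~Mart\'inez-Finkelshtein, K.~T.-R.~McLaughlin, and
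E.~B.~Saff, \emph{Szeg\H{o} orthogonal polynomials with respect to an
analytic weight: canonical representation and strong asymptotics}, Constr.
Approx. \textbf{24} (2006), 319--363; arXiv:math/0502300.

\bibitem{MhS} H.~N.~Mhaskar and E.~B.~Saff, \emph{On the distribution of
zeros of polynomials orthogonal on the unit circle}, J. Approx. Theory
\textbf{63} (1990), 30--38.

\bibitem{NT} P.~Nevai and V.~Totik, \emph{Orthogonal polynomials and their
zeros}, Acta Sci. Math. (Szeged) \textbf{53} (1989), 99--104.

\bibitem{OPUC1} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle,
Part~1: Classical Theory}, AMS Colloquium Publications \textbf{54.1},
American Mathematical Society, Providence, RI, 2005.

\bibitem{S1} B.~Simon, \emph{Fine structure of the zeros of orthogonal
polynomials, I. A tale of two pictures}, Electron. Trans. Numer. Anal.
\textbf{25} (2006), 328--368; arXiv:math/0411391.

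\bibitem{S2} B.~Simon, \emph{Fine structure of the zeros of orthogonal
polynomials, II. OPUC with competing exponential decay}, J. Approx. Theory
\textbf{135} (2005), 125--139; arXiv:math/0411392.

\bibitem{Sz} G.~Szeg\H{o}, \emph{\"Uber eine Eigenschaft der
Exponentialreihe}, Sitzungsber. Berl. Math. Ges. \textbf{23} (1924),
50--64.

\end{thebibliography}

\end{document}
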